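# Smoothing a Reifenberg-flat set with one convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. David proved that a set which is close to $d$-planes at one scale is close to a smooth $d$-dimensional surface, with bounds on all derivatives. We define such a surface by an explicit equation in the mollified squared distance function and verify its properties in about a page. The proof uses no net, partition of unity, extension theorem or comparison of planes. The same formula gives short proofs of the other two results of David's paper.

## 1. Introduction

Fix integers $0<d<n$. Balls are open, and $\delta_S(x)=\operatorname{dist}(x,S)$. For a nonempty closed set $E\subset\mathbb R^n$, a point $a\in E$ and $r>0$, put
$$
\gamma(a,r)=\frac1r\,\inf_P\Big(\sup_{E\cap B(a,r)}\delta_P+\sup_{P\cap B(a,r)}\delta_E\Big),
$$
where $P$ ranges over the affine $d$-planes through $a$. The graph of $F:P\to P^\perp$ is the set $\{w+F(w):w\in P\}$.

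**Theorem 1** (David [Da, Theorem 1.10]). *There are positive constants $\varepsilon_0$, $C_0$ and $\Lambda_k$ $(k\ge1)$, depending only on $n$ and $d$, with the following property. Let $r>0$ and $0<\varepsilon<\varepsilon_0$, and suppose that $\gamma(a,r)\le\varepsilon$ for every $a\in E$. Then there is a closed set $\Sigma\subset\mathbb R^n$, which is a smooth $d$-dimensional submanifold without boundary, such that:*

*(a) $\delta_\Sigma\le C_0\varepsilon r$ on $E$, and $\delta_E\le C_0\varepsilon r$ on $\Sigma$.*

*(b) For each $y\in\Sigma$ there are a $d$-plane $P_y$ through $y$ and a smooth map $F_y:P_y\to P_y^\perp$ whose graph coincides with $\Sigma$ in $B(y,r/100)$, with*
$$
\|D^kF_y\|_\infty\le\Lambda_k\,\varepsilon\, r^{1-k}\qquad\text{for all }k\ge1 .
$$

### The formula

Fix a smooth radial function $\phi\ge0$ of integral $1$, supported in $B(0,1/8)$, and let $\phi_r(x)=r^{-n}\phi(x/r)$. For a symmetric matrix $S$, let $S_+$ be its positive part, obtained by replacing the negative eigenvalues with $0$. Define
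$$
u=\phi_r*\delta_E^2,\qquad A=D^2u-I,\qquad G=\tfrac12A_+\nabla u .
$$
We prove that Theorem 1 holds for
$$
\boxed{\ \Sigma_r=\{x:\ \delta_E(x)<r/8,\ \ G(x)=0\}.\ }\tag{1}
$$

### Previous proofs

David splits a net of $E$ into well-separated families. He adds pieces of Lipschitz graphs one family at a time, using an extension theorem, and smooths the result by a second induction.

The shortest earlier argument I know in arbitrary codimension is that of Kleiner and Lott [KL, Appendix B], as presented by Hershkovits [He, §2.1]. The statement there is less quantitative than Theorem 1, but the method adapts. It has five steps:

1. Choose a net, choose a plane at each net point, and bound the overlap of the associated balls.
2. Prove that the planes at neighbouring net points are close.
3. Average the base points and the projections with a partition of unity.
4. Apply a spectral cutoff to the averaged matrix.
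5. Solve the resulting equation by the inverse function theorem.

Related constructions appear in the notes of Simon [Si] and Naber [Na]. Fefferman, Ivanov, Kurylev, Lassas and Narayanan [FIKLN, Theorem 2] instead compose cut-off projections attached to a net. Their constants are independent of $n$, which is not claimed in [Da] or here.

Two earlier ideas enter (1).

- The equation $G=0$ describes a *ridge* of $u$. Fefferman, Mitter and Narayanan [FMN] obtain manifolds as ridges of approximate squared distance functions, which they build from planes with a partition of unity. Mohammed and Narayanan [MN] build such functions from random samples of a given smooth manifold.
- In codimension one, Hong and Wang [HW1] obtain approximating surfaces by mollifying the indicator function of a domain bounded by $E$. This requires such a domain, whereas in Theorem 1 the set $E$ may be discrete. Their later paper [HW2] proves Reifenberg's theorem in any codimension using globally constructed surfaces. I have seen only its opening and make no detailed comparison with it.

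### What is new

The theorems are David's, and the contribution is their proof. The key observation is that $\delta_E^2$ is a globally defined function which, near each point of $E$, is uniformly close to the quadratic polynomial $\delta_P^2$. Convolution changes that polynomial only by a constant, and it makes the error small in every $C^k$ norm.

This observation replaces steps 1–3. Nothing is glued, and the proof never considers two approximating planes at once. The counterparts of steps 4 and 5 are a binomial series and a contraction, both treated in full below. No result about ridges is quoted.

Formula (1) also commutes with isometries and depends smoothly on $r$. In Section 3 we differentiate it in $r$ to obtain David's bi-Hölder parametrization, for which he appeals to the memoir [DT]. Section 4 proves his theorem on complementary domains. The proof of Theorem 1 is entirely contained in Section 2.

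## 2. Proof of Theorem 1

If $E$, $r$ and $x$ are dilated by $\lambda$, then $A$ is unchanged and $G$ is multiplied by $\lambda$. We may therefore take $r=1$. Write $\Sigma=\Sigma_1$.

Fix any $a\in E$ and translate it to $0$. Choose a $d$-plane $P$ through $0$ for which both suprema in the definition of $\gamma(0,1)$ are at most $2\varepsilon$. Let $N$ be the orthogonal projection onto $P^\perp$, so that $\delta_P(x)=|Nx|$.

Put $B=B(0,1/4)$. We write $O(\varepsilon)$ for a smooth scalar, vector or matrix function $f$ on $B$ such that
$$
\sup_B|D^kf|\le C_k\varepsilon\qquad\text{for every }k\ge0,
$$
with $C_k$ depending only on $k,n,d$. We impose only finitely many smallness conditions on $\varepsilon$, each depending only on $n$ and $d$.

### Step 1. The function $u$ is almost quadratic

Let $|x|<1/2$. Since $0\in E\cap P$, both $\delta_E(x)$ and $\delta_P(x)$ are less than $1/2$. The points of $E$ and of $P$ nearest to $x$ therefore lie in $B(0,1)$, so each is within $2\varepsilon$ of the other set. Hence
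$$
|\delta_E-\delta_P|\le2\varepsilon\quad\text{on }B(0,1/2).\tag{2}
$$
Consequently $e=\delta_E^2-\delta_P^2$ also satisfies $|e|\le2\varepsilon$ there. Putting the derivatives on $\phi$ shows that $\phi*e=O(\varepsilon)$.

Since $\phi$ is even and has integral $1$, we have $u=|Nx|^2+c+\phi*e$ for a constant $c$. Thus
$$
\tfrac12\nabla u=Nx+O(\varepsilon),\qquad A=J+O(\varepsilon),\qquad\text{where }J=2N-I.\tag{3}
$$
The matrix $J$ equals $-I$ on $P$ and $I$ on $P^\perp$. In particular, $J^2=I$ and $J_+=N$. Take $\varepsilon$ small enough that $\|A-J\|\le1/5$ on $B$, in operator norm.

### Step 2. Reduction to $n-d$ equations

If $S$ is symmetric and $\|S-J\|\le1/5$, then $\|S^2-I\|<1/2$, and
$$
S_+=\tfrac12\big(S+\sqrt{S^2}\big)=\tfrac12S+\tfrac12\sum_{j\ge0}\binom{1/2}{j}(S^2-I)^j .
$$
So $S\mapsto S_+$ is smooth near this closed ball of matrices. By rotation invariance, the bounds for its derivatives do not depend on $P$. The chain rule and (3) give
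$$
A_+=N+O(\varepsilon),\qquad G=Nx+O(\varepsilon).\tag{4}
$$

On $B$, the equation $G=0$ is equivalent to $NG=0$. Indeed, $G$ lies in the range of $A_+$, so $\langle AG,G\rangle\ge0$. If $NG=0$, then $JG=-G$, so $\langle AG,G\rangle\le-\frac45|G|^2$. This forces $G=0$.

Put $R(x)=Nx-NG(x)$. Then $R:B\to P^\perp$ is $O(\varepsilon)$ by (4), and in $B(0,1/8)$ the set $\Sigma$ is given by the equation $Nx=R(x)$.

### Step 3. Solving the equations

**Lemma.** *Let $R:B\to P^\perp$ be $O(\varepsilon)$, with $\varepsilon$ small. Then the set $\{Nx=R(x)\}$ coincides in $B(0,1/8)$ with the graph of a smooth map $F:P\to P^\perp$ such that $\|D^kF\|_\infty\le C_k\varepsilon$ for all $k\ge0$.*

*Proof.* Multiply $R$ by a fixed smooth cutoff that is supported in $B$ and equals $1$ on $B(0,1/8)$. The bounds on $R$ now hold on all of $\mathbb R^n$, and we may assume $\|DR\|\le1/2$.

For $w\in P$, the contraction $z\mapsto R(w+z)$ of $P^\perp$ has a unique fixed point $F(w)$. The graph of $F$ is then exactly $\{Nx=R(x)\}$, and $|F|\le\sup|R|\le C\varepsilon$. The map $F$ is smooth by the implicit function theorem.

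Let $\Gamma(w)=w+F(w)$. Differentiating $F=R\circ\Gamma$ a total of $k$ times gives
$$
\big(I-DR(\Gamma)\big)D^kF=T_k .
$$
Here $T_1=DR(\Gamma)|_P$. For $k\ge2$, $T_k$ is a finite sum of terms $D^jR(\Gamma)[D^{i_1}\Gamma,\dots,D^{i_j}\Gamma]$ with $1\le i_1,\dots,i_j<k$. Since $\|(I-DR)^{-1}\|\le2$, induction on $k$ gives the bounds, with no further condition on $\varepsilon$. ∎

### Step 4. Conclusion

By Steps 2 and 3, $\Sigma$ coincides in $B(0,1/8)$ with the graph of such an $F$. In particular $F(0)\in\Sigma$, so $\delta_\Sigma(a)\le C\varepsilon$. This holds for every $a\in E$.

Now let $y\in\Sigma$, and take $a$ to be a point of $E$ nearest to $y$, again translated to $0$. By (1), $|y|<1/8$, so $y=w_0+F(w_0)$ for some $w_0\in P$. By (2),
$$
|y|=\delta_E(y)\le|F(w_0)|+2\varepsilon\le C\varepsilon .
$$
This proves (a). It also shows that $B(y,1/100)\subset B(0,1/8)$, so (b) holds with
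$$
P_y=P+F(w_0),\qquad F_y\big(w+F(w_0)\big)=F(w)-F(w_0).
$$
By (b), $\Sigma$ is a smooth submanifold without boundary. It is closed because, by (a), it equals $\{\delta_E\le C_0\varepsilon,\ G=0\}$. Theorem 1 is proved. ∎

## 3. The bi-Hölder parametrization

The next statement is David's form of Reifenberg's theorem [Re].

**Theorem 2** ([Da, Corollary 1.11]). *There are $\varepsilon_1,C_1>0$, depending only on $n$ and $d$, with the following property. Suppose that $0<\varepsilon<\varepsilon_1$ and that $\gamma(a,r)\le\varepsilon$ for all $a\in E$ and $0<r\le1$. Then there is a homeomorphism $g$ of $\mathbb R^n$ with $g(\Sigma_1)=E$. It moves points by at most $C_1\varepsilon$, fixes every point with $\delta_E\ge1/10$, and satisfies*
$$
C_1^{-1}|x-x'|^{1+C_1\varepsilon}\le|g(x)-g(x')|\le C_1|x-x'|^{1-C_1\varepsilon}\qquad\text{for }|x-x'|\le1 .
$$

*Proof.* **A vector field.** Regard $u$, $A$ and $G$ as functions of $(x,r)$. Put $A_-=A_+-A$, so that $A_-A_+=0$. For $0<r\le1$ and $\delta_E(x)<r/4$, define
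$$
Y=-(D_xG+A_-)^{-1}\,\partial_rG .
$$
This expression is invariant under dilations, so we can study it in the normalization of Section 2.

By (3) and (4), $D_xG+A_-=I+O(\varepsilon)$. Hence $Y$ is well defined and smooth. Next, differentiate
$$
u=|Nx|^2+cr^2+\phi_r*e
$$
at $r=1$. The kernel $\partial_r\phi_r|_{r=1}$ is a fixed smooth function supported in $B(0,1/8)$, so $\partial_ru=2c+O(\varepsilon)$. Therefore $\partial_r\nabla u$ and $\partial_rA$ are $O(\varepsilon)$, and hence so are $\partial_rG$ and $Y$. Undoing the dilation gives
$$
|Y|\le C\varepsilon,\qquad\|D_xY\|\le C\varepsilon/r .
$$

Along a solution of $dx/dr=Y(x,r)$ we have $dG/dr=D_xG\,Y+\partial_rG=-A_-Y$. Since $A_-$ is symmetric and $A_-G=0$, it follows that
$$
\frac{d}{dr}|G|^2=-2\langle G,A_-Y\rangle=0.\tag{5}
$$

**Its flow.** Fix a Lipschitz function $\theta$ equal to $1$ on $[0,1/20]$ and to $0$ on $[1/10,\infty)$. Let $X=\theta(\delta_E/r)Y$, extended by zero. This field is continuous on $\mathbb R^n\times(0,1]$. It is bounded by $\eta$ and is $(\eta/r)$-Lipschitz in $x$, where $\eta=C\varepsilon$. Assume that $\eta\le1/4$ and $C_0\varepsilon<1/20$.

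Let $g_r$, for $0<r\le1$, be the flow of $X$ with $g_1=\mathrm{id}$. Each $g_r$ is a homeomorphism of $\mathbb R^n$. By Theorem 1,
$$
\Sigma_r=\{\delta_E\le C_0\varepsilon r,\ G=0\}=\{\delta_E<r/20,\ G=0\}.
$$
For fixed $x$, consider the set of $r\in(0,1]$ such that $g_r(x)\in\Sigma_r$. It is closed in $(0,1]$ by the first description. It is open by the second description and (5). Hence $g_r(\Sigma_1)=\Sigma_r$ for all $r$.

**The limit.** Since $|X|\le\eta$, the maps $g_r$ converge uniformly as $r\to0$ to a continuous map $g$, and
$$
|g-g_r|\le\eta r.\tag{6}
$$
In particular $g$ moves points by at most $\eta$. It fixes the points with $\delta_E\ge1/10$, because $X$ vanishes there.

Let $\rho=|x-x'|\in(0,1]$. Gronwall's inequality and (6) give
$$
r^\eta\rho-2\eta r\le|g(x)-g(x')|\le r^{-\eta}\rho+2\eta r\qquad(0<r\le1).
$$
Take $r=\rho^{1/(1-\eta)}$ on the left and $r=\rho$ on the right. This yields
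$$
\tfrac12\rho^{1+2\eta}\le|g(x)-g(x')|\le2\rho^{1-\eta}.
$$
Points at distance greater than $1$ also have distinct images, since $2\eta<1$. So $g$ is injective.

The map $g$ has bounded displacement, so it is proper and therefore closed. Its image is dense by (6), since each $g_r$ is onto. Thus $g$ is a homeomorphism. Finally, the closed set $g(\Sigma_1)$ is within Hausdorff distance $(\eta+C_0\varepsilon)r$ of $E$ for every $r\in(0,1]$, so it equals $E$. ∎

## 4. Complementary domains in codimension one

As in [Da], we use the Jordan–Brouwer theorem for smooth hypersurfaces: the complement of a compact connected smooth hypersurface without boundary in $\mathbb R^n$ has exactly two components, and the hypersurface is the boundary of each [GP, Chapter 2, §5].

**Theorem 3** ([Da, Theorem 1.18]). *Let $d=n-1$. There are positive constants $\varepsilon_2$ and $\Lambda_k'$, depending only on $n$, with the following property. Let $E$ be compact and connected, let $0<\varepsilon<\varepsilon_2$, and suppose that $\gamma(a,r)\le\varepsilon$ for all $a\in E$ and $0<r\le r_0$. Then $\mathbb R^n\setminus E$ has exactly two components $V_1,V_2$. For each $0<r\le r_0$ there are connected open sets $W_1,W_2$ such that:*

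*(i) $V_j\cap\{\delta_E>48\varepsilon r\}\subset W_j\subset V_j\cap\{\delta_E>24\varepsilon r\}$. In particular, $24\varepsilon r\le\delta_E\le48\varepsilon r$ on $\partial W_j$.*

*(ii) For each $y\in\partial W_j$, the set $W_j$ coincides in $B(y,r/100)$ with one side of the graph of a smooth function $F$ over a hyperplane through $y$, and $\|D^kF\|_\infty\le\Lambda_k'\varepsilon r^{1-k}$ for all $k\ge1$.*

*Proof.* First take $r_0=1$. The homeomorphism $h=g\circ g_r^{-1}$ maps $\Sigma_r$ onto $E$, and by (6) it moves points by at most $\eta r$. So $\Sigma_r$ is compact and connected. Its complement has exactly two components, and hence so does the complement of $E$.

Let $s=\delta_E$ on $V_1$ and $s=-\delta_E$ elsewhere. This function is $1$-Lipschitz. Define
$$
\sigma=\phi_r*s,\qquad W_1=\{\sigma>36\varepsilon r\},\qquad W_2=\{\sigma<-36\varepsilon r\}.
$$
By symmetry it suffices to treat $W_1$.

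Rescale so that $r=1$, and use the notation of Section 2 at a point $a=0$ of $E$. Let $\nu$ be a unit normal to $P$, put $\ell(x)=\langle x,\nu\rangle$, and let
$$
Z_a=\{w+t\nu:\ w\in P,\ |w|<1/20,\ |t|<1/20\}.
$$
Then $B(a,1/20)\subset Z_a\subset B(a,1/8)$.

**The function $\sigma$ is almost linear.** The two convex sets $K_\pm=B(0,1/2)\cap\{\pm\ell>2\varepsilon\}$ miss $E$, by (2). We claim that they lie in different components of $\mathbb R^n\setminus E$.

By Section 2, $\Sigma$ cuts $Z_a$ into two connected pieces, containing $\nu/40$ and $-\nu/40$ respectively. Both components of $\mathbb R^n\setminus\Sigma$ meet $Z_a$, because each has boundary $\Sigma$. So the points $\pm\nu/40$ lie in different components. Their images under $h$ lie in $K_\pm$, which proves the claim.

Choose the sign of $\nu$ so that $K_+\subset V_1$. By (2), $|s-\ell|\le2\varepsilon$ on $K_\pm$. On the rest of $B(0,1/2)$ we have $|\ell|\le2\varepsilon$ and $|s|\le4\varepsilon$. Hence $|s-\ell|\le6\varepsilon$ on $B(0,1/2)$. Since $\phi*\ell=\ell$, we obtain
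$$
\sigma=\ell+O(\varepsilon),\qquad|\sigma-s|\le12\varepsilon\quad\text{on }B.\tag{7}
$$

**Proof of (i).** Since $a$ is arbitrary, (7) gives both inclusions at points where $\delta_E<1/4$. At the other points, the bound $|\sigma-s|\le1/8$ shows that $\sigma$ has the sign of $s$ and that $|\sigma|\ge1/8>36\varepsilon$. The inclusions follow there too.

**Proof of (ii).** Apply the Lemma to $R=(\ell-\sigma+36\varepsilon)\nu$. It shows that $\{\sigma=36\varepsilon\}$ coincides in $Z_a$ with a graph satisfying the required bounds. By (7), $\partial_\nu\sigma>0$, so $W_1\cap Z_a$ is exactly the part of $Z_a$ above this graph. Given $y\in\partial W_1$, take $a\in E$ nearest to $y$. Then $B(y,1/100)\subset Z_a$ by (i), and we translate the plane as in Step 4.

**Connectedness.** Each set $W_1\cap Z_a$ is connected and contains $a+\nu/40$. This point also lies in $Z_{a'}$ whenever $a'\in E$ and $|a-a'|<1/40$. The component of $W_1$ containing $W_1\cap Z_a$ is therefore a locally constant function of $a\in E$. It is constant because $E$ is connected.

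Every component of $W_1$ has a boundary point. That point belongs to $\partial W_1$, and so by (i) it lies in some open set $Z_a$. Every component thus meets some $Z_a$, so there is only one. ∎

## References

[Da] G. David, *Approximation of a Reifenberg-flat set by a smooth surface*, arXiv:1211.3222.

[DT] G. David and T. Toro, *Reifenberg parameterizations for sets with holes*, Mem. Amer. Math. Soc. 215 (2012), no. 1012.

[FIKLN] C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas and H. Narayanan, *Reconstruction and interpolation of manifolds I: The geometric Whitney problem*, arXiv:1508.00674.

[FMN] C. Fefferman, S. Mitter and H. Narayanan, *Testing the manifold hypothesis*, J. Amer. Math. Soc. 29 (2016); arXiv:1310.0425.

[GP] V. Guillemin and A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[He] O. Hershkovits, *Mean curvature flow of arbitrary co-dimensional Reifenberg sets*, arXiv:1508.03234.

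[HW1] G. Hong and L. Wang, *A geometric approach to the topological disk theorem of Reifenberg*, Pacific J. Math. 233 (2007), 321–339.

[HW2] G. Hong and L. Wang, *A new proof of Reifenberg's topological disc theorem*, Pacific J. Math. 246 (2010), no. 2.

[KL] B. Kleiner and J. Lott, *Locally collapsed 3-manifolds*, Astérisque 365 (2014).

[MN] K. Mohammed and H. Narayanan, *Manifold learning using kernel density estimation and local principal components analysis*, arXiv:1709.03615.

[Na] A. Naber, *Lecture notes on rectifiable Reifenberg for measures*, arXiv:1812.07564.

[Re] E. R. Reifenberg, *Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type*, Acta Math. 104 (1960), 1–92.

[Si] L. Simon, *Reifenberg's topological disk theorem*, lecture notes, Universität Tübingen, 1996.
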